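\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vars}{\mathcal{X}}
\newcommand{\camb}{\mathsf{camb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}
\title{A Short Proof of Parikh's Theorem beyond Idempotence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a context-free grammar with $n$ variables, count the derivation trees whose yield has a prescribed Parikh vector. Luttenberger and Schlund proved that discarding the trees of dimension greater than $n+k$ either does not change this count or leaves at least $2^{2^k}$ trees. This bounds the convergence of Newton's method over commutative semirings and extends Parikh's theorem to multiplicities counted up to a threshold.

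We prove their theorem, with a somewhat better bound, by one short induction that uses no earlier result. The trees built from a given multiset of rules are listed in lexicographic order. A tree of high dimension turns out to be far from both ends of the list, so the trees near the ends have low dimension. We also give a short derivation of the accompanying representation by weighted linear sets.
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
The provenance of the answers to a Datalog query is described by the least solution of an algebraic system over a commutative semiring \cite{GKT07}. For a small example, the program with the clauses $p\leftarrow p,p$ and $p\leftarrow a$ gives the equation
\[
X = X\cdot X + a .
\]
The proofs of $p$ are the derivation trees of the grammar $X\to XX\mid a$, and the coefficient of $a^m$ in the least solution counts the trees with $m$ leaves. In general, the coefficient of a monomial $\vv$ is the number $\camb_X(\vv)$ of derivation trees with root $X$ and Parikh vector $\vv$. The series $\camb_X$ is called the \emph{commutative ambiguity}. It need not be rational: in the example its coefficients are the Catalan numbers.

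Newton's method approximates this series from below. Its $d$-th approximation $\camb_X^{[d]}$ counts only the trees of dimension at most $d$ \cite{EKL07,EKL10}, and it is rational. One would like to know how large $d$ must be for all small coefficients to be correct.

\paragraph*{Contribution and related work}
The main theorem of Luttenberger and Schlund \cite[Theorem 4.2]{LS11} answers this question. For a grammar with $n$ variables, all $k\ge 0$ and all $\vv$,
\begin{equation}\label{eq:main}
\camb_X^{[n+k]}(\vv)\ \ge\ \min\bigl(\camb_X(\vv),\,2^{2^k}\bigr).
\end{equation}
The result also appears in \cite{LS13,LS16}. Our comparison and all theorem numbers refer to the version \cite{LS11}.

The proof given there constructs the required trees. It finds a perfect binary tree as a minor, extracts $2^k$ disjoint pumps from it, and relocates arbitrary subsets of them. It then lowers the dimension of the remaining subtrees by a compactification lemma of Esparza, Kiefer and Luttenberger \cite{EKL07}. That lemma needs a proof of its own. The one in \cite[Lemma 2.1]{EGKL11} gives a recursive procedure and shows that it is well defined, correct and terminating.

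We prove \eqref{eq:main} without ever estimating the dimension of a modified tree. We order the trees that use the same multiset of rules, and show that a tree of high dimension has many predecessors and many successors (Lemma~\ref{lem:rank}). Everything before the \emph{first} such tree, and everything after the \emph{last} one, has low dimension automatically. This argument needs neither minors nor compactification, and it moves only one pump at a time. It replaces the bounds $2,4,16,256,\ldots$ in \eqref{eq:main} by $2,8,50,1352,\ldots$ (Theorem~\ref{thm:main}), and it yields the compactification lemma as a by-product.

Several ingredients are borrowed. Comparing the dimension of a tree with its number of variables, and moving a pump to a sibling that contains every variable, are ideas from \cite{EKL07,EGKL11}, also used in \cite{LS11}. Our order is the Knuth--Bendix order with unit weights \cite{KB70}. Hofman et al.\ \cite{HJLP21} use a different ranking of derivation trees, which they increase by cutting and pasting, to find one Parikh-equivalent tree of bounded width. The step that we have not seen elsewhere is to bound the \emph{position} of a tree in the order and to read off multiplicities from it.

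\paragraph*{Structure of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:unf} relates $\camb_X^{[d]}$ to the unfolded grammar in terms of which \cite{LS11} states \eqref{eq:main}. Section~\ref{sec:conv} contains the whole proof of the main theorem and can be read directly after Section~\ref{sec:pre}. Section~\ref{sec:semi} treats the representation by linear sets. The proofs of two auxiliary lemmas, neither of which is used in the proof of \eqref{eq:main}, are in the appendix.

\section{Preliminaries}\label{sec:pre}

\paragraph*{Context-free grammars}
Throughout, $G=(\vars,A,P)$ is a context-free grammar with $n$ variables $\vars$, alphabet $A$ and rules $P$. No normal form is assumed. A rule $\sigma$ of the form $X\to u_0X_1u_1\cdots X_ru_r$, with $u_i\in A^*$ and $X_i\in\vars$, has \emph{arity} $r\ge0$. If each $t_i$ is an $X_i$-tree, then $t=\sigma t_1\ldots t_r$ is an \emph{$X$-tree} with \emph{children} $t_1,\ldots,t_r$. Trees are thus finite and ordered, and their nodes are labeled by rules.

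The \emph{variable} of a node is the left-hand side of its rule. We write $|t|$ for the number of nodes of $t$ and $l(t)$ for the number of distinct variables of its nodes. The \emph{Parikh vector} of $t$ is the element of $\N^A$ that counts each letter in the rules at all nodes of $t$, that is, in the yield of $t$.

\begin{definition}
A tree without children has \emph{dimension} $0$. For any other tree $t$, let $d$ be the largest dimension of a child. Then $\dim(t)=d+1$ if at least two children have dimension $d$, and $\dim(t)=d$ otherwise.
\end{definition}

Passing to a child of largest dimension lowers the dimension by at most one. Hence $t$ has a path from the root to a leaf with at least $\dim(t)+1$ nodes.

Let $\camb_X(\vv)\in\N\cup\{\infty\}$ be the number of $X$-trees with Parikh vector $\vv$, and let $\camb_X^{[d]}(\vv)$ be the number of those of dimension at most $d$.

\paragraph*{Semirings}
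The following standard notions (see \cite{Kui97,EKL10}) are needed only for the applications. We write $\N_\infty$ for the semiring $\N\cup\{\infty\}$. For $c\ge1$, the semiring $\N_c=\{0,\ldots,c\}$ arises from $\N_\infty$ by identifying all values that are at least $c$. A \emph{series} over one of these semirings is a function from $\N^A$ to the semiring, viewed as a power series in the commuting letters $A$. It is \emph{rational} if it can be built from constants and letters by sum, product and the star $s^*=\sum_{i\ge0}s^i$.

A semiring $S$ is \emph{$\omega$-continuous} if its natural preorder ($a\le a+b$) is a partial order in which ascending sequences have suprema, and sum and product preserve these suprema. It is \emph{collapsed at $c$} if $c=c+1$ holds in $S$. Let $S$ be commutative and $\omega$-continuous. A valuation $h\colon A\to S$ extends to series over $\N_\infty$ by $h(s)=\sum_{\vv}s(\vv)\prod_{a\in A}h(a)^{\vv_a}$. Under $h$, the system of equations $X=\sum_{X\to\gamma}\gamma$ has the least solution $(h(\camb_X))_{X\in\vars}$.

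\section{Unfolding}\label{sec:unf}

In \cite{LS11} the approximations are defined by a grammar whose variables record dimensions. A superscript $(d)$ stands for dimension exactly $d$, and $[d]$ for dimension at most $d$.

\begin{definition}[\cite{LS11}]\label{def:unf}
The grammar $G^{[k]}$ has the variables $X^{(d)}$ and $X^{[d]}$ for $X\in\vars$ and $0\le d\le k$, and the rules $X^{[d]}\to X^{(e)}$ for $0\le e\le d$. For each rule $X\to u_0X_1u_1\cdots X_ru_r$ of $G$ it also has every rule $X^{(d)}\to u_0Z_1u_1\cdots Z_ru_r$ such that
\begin{itemize}
\item[(a)] $r=0$ and $d=0$, or
\item[(b)] $Z_i=X_i^{(d)}$ for exactly one $i$, and $Z_i=X_i^{[d-1]}$ for all other $i$, or
\item[(c)] $Z_i=X_i^{(d-1)}$ for at least two $i$, and $Z_i=X_i^{[d-2]}$ for all other $i$.
\end{itemize}
Rules that would contain a negative superscript are omitted.
\end{definition}

\begin{lemma}[\cite{LS11}]\label{lem:unf}
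For $d\le k$, the commutative ambiguity of $X^{[d]}$ in $G^{[k]}$ equals $\camb_X^{[d]}$. This series is rational over $\N_\infty$.
\end{lemma}

So \eqref{eq:main} is exactly the statement of \cite{LS11}, and we may work with the trees of $G$ alone.

\section{Speed of Convergence}\label{sec:conv}

Call two trees \emph{equivalent} if their roots have the same variable and they use every rule equally often. Equivalent trees have the same size, the same variables and the same Parikh vector. In particular, every equivalence class is finite.

Fix any linear order on the rules. We order all trees by comparing, for $t=\sigma t_1\ldots t_r$, the sequences
\[
(\,|t|,\ \sigma,\ t_1,\ \ldots,\ t_r\,)
\]
lexicographically, where children are compared recursively. By induction on size this defines a linear order $\preceq$. Smaller trees come first, and two trees of equal size with the same root rule compare as their leftmost differing children do.

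\begin{definition}
List the class of $t$ in the order $\preceq$. The \emph{rank} $\rk(t)$ is the position of $t$ counted from the nearer end of the list. Thus $\rk(t)\ge m$ means that the class contains at least $m$ trees $s\preceq t$ and at least $m$ trees $s\succeq t$.
\end{definition}

\begin{example}
For $X\to XX\mid a$, the trees with four leaves form one class:
\[
a(a(aa))\ \prec\ a((aa)a)\ \prec\ (aa)(aa)\ \prec\ (a(aa))a\ \prec\ ((aa)a)a .
\]
Their ranks are $1,2,3,2,1$. The middle tree has dimension $2$, and the others have dimension $1$.
\end{example}

Let $b_0=1$ and $b_{k+1}=b_k^2+1$, so that the sequence begins $1,2,5,26,677$.

\begin{lemma}\label{lem:rank}
For every tree $t$ and every $k\ge0$: if $\dim(t)\ge l(t)+k$, then $\rk(t)\ge b_k$.
\end{lemma}

\begin{proof}
We use induction on $|t|$. The case $k=0$ is trivial, so let $k\ge1$ and $t=\sigma t_1\ldots t_r$. Replacing each child $t_i$ by an equivalent tree $s_i\preceq t_i$ gives an equivalent tree $s\preceq t$, and different choices give different trees. The same holds for $\succeq$. Therefore
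\begin{equation}\label{eq:prod}
\rk(t)\ \ge\ \rk(t_1)\cdots\rk(t_r).
\end{equation}
If some child satisfies $\dim(t_i)\ge l(t_i)+k$, we are done by induction and \eqref{eq:prod}. Otherwise every child satisfies
\[
\dim(t_i)\ \le\ l(t_i)+k-1\ \le\ l(t)+k-1\ \le\ \dim(t)-1 .
\]
By the definition of dimension, two children $t_i,t_j$ with $i<j$ then have dimension $\dim(t)-1$, and for them equality holds throughout. By induction both have rank at least $b_{k-1}$. So the replacements above supply at least $b_{k-1}^2$ trees $s\preceq t$ and at least $b_{k-1}^2$ trees $s\succeq t$. It remains to find one more of each kind.

As $\dim(t_i)\ge l(t_i)$, some variable $Y$ occurs twice on a path of $t_i$. The upper of these two subtrees, with the lower one removed, is a nonempty \emph{pump}. Cut it out of $t_i$ by putting the lower subtree in place of the upper one. As $l(t_j)=l(t)$, the child $t_j$ has a node with variable $Y$. Insert the pump there, hanging the subtree of that node into the hole of the pump. The resulting tree is equivalent to $t$. Its leftmost changed child is the $i$-th, which has become smaller, so it precedes $t$. Moving a pump from $t_j$ to $t_i$ in the same way makes the $i$-th child larger and gives a tree that follows $t$. Neither tree was counted before, since the replacements preserve the size of every child. Hence $\rk(t)\ge b_{k-1}^2+1=b_k$.
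\end{proof}

\begin{theorem}\label{thm:main}
For every variable $X$, every $k\ge0$ and every $\vv\in\N^A$,
\[
\camb_X^{[n+k]}(\vv)\ \ge\ \min\bigl(\camb_X(\vv),\,2b_k^2\bigr)\ \ge\ \min\bigl(\camb_X(\vv),\,2^{2^k}\bigr).
\]
\end{theorem}

\begin{proof}
If no $X$-tree with Parikh vector $\vv$ has dimension greater than $n+k$, then $\camb_X^{[n+k]}(\vv)=\camb_X(\vv)$. Otherwise take the class of such a tree. Let $t$ be its first and $t'$ its last member of dimension greater than $n+k$. Both have at most $n$ variables, so by Lemma~\ref{lem:rank} both have rank at least $b_{k+1}=b_k^2+1$. Thus at least $b_k^2$ members of the class precede $t$, and at least $b_k^2$ others follow $t'$. By the choice of $t$ and $t'$, all of them have dimension at most $n+k$. This proves the first inequality.

For the second, $2b_0^2=2$, while $b_1=2$ and $b_{k+1}>b_k^2$ give $b_k^2\ge2^{2^k}$ for all $k\ge1$.
\end{proof}

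The first tree $t$ of any class has rank $1<b_1$, so Lemma~\ref{lem:rank} gives $\dim(t)\le l(t)$. This is the compactification lemma of \cite{EKL07}.

\begin{example}
Doubly exponential growth is the right order. For $X\to XX\mid a$ we have $n=1$, and the perfect binary tree with $m=2^{k+2}$ leaves has dimension $n+k+1$. So the $(n+k)$-th approximation has the wrong coefficient at $a^m$, although the true coefficient is a Catalan number below $4^m=2^{2^{k+3}}$.
\end{example}

The consequences drawn in \cite{LS11} follow at once.

\begin{corollary}\label{cor:collapse}
Let $c\ge1$ and $k\ge0$ satisfy $c\le 2^{2^k}$. Over $\N_c$ we have $\camb_X=\camb_X^{[n+k]}$, and this series is rational. Over any commutative $\omega$-continuous semiring collapsed at $c$, the least solution of the system of $G$ under a valuation $h$ is $(h(\camb_X^{[n+k]}))_{X\in\vars}$.
\end{corollary}

\begin{proof}
Clearly $\camb_X^{[n+k]}(\vv)\le\camb_X(\vv)$. By Theorem~\ref{thm:main}, the two numbers are equal or both at least $c$. All values from $c$ to $\infty$ coincide in a semiring collapsed at $c$. Rationality is Lemma~\ref{lem:unf}.
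\end{proof}

\section{Semilinearity}\label{sec:semi}

A set $C\subseteq\N^m$ is \emph{linear} if $C=\vv_0+\N\vv_1+\cdots+\N\vv_s$ for some vectors $\vv_i\in\N^m$. A \emph{semilinear} set is a finite union of linear sets. In \cite[Theorem 5.2]{LS11}, rational series over $\N_c$ are written as weighted sums of linear sets by means of five identities for rational expressions and an elimination of linear dependencies. We obtain this representation instead from three classical results about sets.
\begin{itemize}
\item[(F1)] The Parikh vectors of the words of a context-free language form an effectively computable semilinear set \cite{Par66}.
\item[(F2)] A subset of $\N^m$ is semilinear if and only if it is definable in Presburger arithmetic, and both translations are effective \cite{GS66}.
\item[(F3)] Every semilinear set is a finite union of pairwise disjoint linear sets \cite{ES69,Ito69}.
\end{itemize}
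To pass from sets to multiplicities, we apply (F1) to a grammar that generates $j$ trees at once. This is the usual overlay encoding of tuples of trees \cite[Chapter 3]{TATA}, used in the way that products of automata are used to test the degree of ambiguity \cite{SH85}.

\begin{lemma}\label{lem:level}
For every $j\in\N_\infty$ one can construct a Presburger formula that defines the set $S_j=\{\vv\mid\camb_X(\vv)\ge j\}$.
\end{lemma}

\begin{theorem}\label{thm:semi}
Let $c\ge1$, and let $s$ be a series over $\N_c$ that is either the commutative ambiguity of a grammar or rational. Then
\[
s=\gamma_1\mathbf{1}_{C_1}+\cdots+\gamma_q\mathbf{1}_{C_q}
\]
for some weights $\gamma_i\in\N_c$ and pairwise disjoint linear sets $C_i$ with characteristic functions $\mathbf{1}_{C_i}$.
\end{theorem}

\begin{proof}
Let first $s=\camb_X$ over $\N_c$. It takes the value $j<c$ on $S_j\setminus S_{j+1}$ and the value $c$ on $S_c$. These sets are semilinear by Lemma~\ref{lem:level} and (F2). Split each of them by (F3).

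A rational series is given by an expression built from $0$, $1$ and letters. Introduce a variable $X_e$ for every occurrence of a subexpression $e$. Give $X_0$ no rule, and take the rules
\[
X_1\to\varepsilon,\quad X_a\to a,\quad X_{e+f}\to X_e\mid X_f,\quad X_{ef}\to X_eX_f,\quad X_{e^*}\to\varepsilon\mid X_eX_{e^*}.
\]
By induction on $e$, the series $\camb_{X_e}$ is the value of $e$ over $\N_\infty$, and hence also over $\N_c$. So the first case applies.
\end{proof}

\begin{corollary}
For every $j\in\N_\infty$, the set $\{\vv\mid\camb_X(\vv)=j\}$ is effectively definable in Presburger arithmetic.
\end{corollary}

\begin{proof}
This set is $S_j\setminus S_{j+1}$ for finite $j$, and $S_\infty$ otherwise.
\end{proof}

\appendix
\section{Missing proofs}

\subsection*{Proof of Lemma~\ref{lem:unf}}
Contracting the nodes labeled $X^{[d]}\to X^{(e)}$ and erasing all superscripts maps the trees of $G^{[k]}$ to trees of $G$ with the same Parikh vector. We claim that an $X$-tree $t$ has exactly one preimage among the $X^{(d)}$-trees if $\dim(t)=d$, and none otherwise. It then has exactly one preimage among the $X^{[d]}$-trees if $\dim(t)\le d$, and none otherwise, which proves the first assertion.

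We prove the claim by induction on $|t|$. Consider a rule for $X^{(d)}$ derived from the root rule of $t$. By induction, it is the root rule of exactly one preimage if the dimensions of the children of $t$ meet its superscripts, and of none otherwise. The cases (a)--(c) of Definition~\ref{def:unf} list the mutually exclusive ways in which a tree can have dimension $d$. So exactly one rule qualifies if $\dim(t)=d$, and none does otherwise.

For rationality we use induction on $d$. Let $x_d$ be the vector of the commutative ambiguities of the variables $X^{(d)}$. The right-hand side of a rule for $X^{(d)}$ contains at most one variable with superscript $(d)$, and all its other variables have smaller superscripts. The nodes with superscript $(d)$ in an $X^{(d)}$-tree therefore form a path starting at the root. Sorting the trees by the length of this path gives $x_d=\sum_{i\ge0}M^iy=M^*y$. Here the entries of the matrix $M$ and of the vector $y$ are polynomials in the letters and in the entries of $x_0,\ldots,x_{d-1}$. The entries of $M^*$ are rational expressions in those of $M$ \cite{Kui97}. Hence the entries of $x_d$ are rational, and so are those of $x_0+\cdots+x_d=(\camb_X^{[d]})_{X\in\vars}$. \qed

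\subsection*{Proof of Lemma~\ref{lem:level}}
The case $j=0$ is trivial. Let $1\le j<\infty$. We use $\bot$ both as a dummy variable and as a dummy rule, with left-hand side $\bot$ and empty right-hand side. Let $R$ be the set of tuples $\rho\in(P\cup\{\bot\})^j$ other than $(\bot,\ldots,\bot)$. Define a grammar $H$ with alphabet $R$, variables $(\vars\cup\{\bot\})^j$, and one rule
\[
\mathbf{Y}_0\to\rho\,\mathbf{Y}_1\cdots\mathbf{Y}_r
\]
for each $\rho\in R$. Here $r$ is the largest arity among $\rho_1,\ldots,\rho_j$. The $i$-th entry of $\mathbf{Y}_0$ is the left-hand side of $\rho_i$. For $p\ge1$, the $i$-th entry of $\mathbf{Y}_p$ is the $p$-th variable on the right-hand side of $\rho_i$, or $\bot$ if there is none.

Given $X$-trees $t_1,\ldots,t_j$, lay them on top of each other, identifying nodes with the same address and writing $\bot$ where a tree has no node. The result is an $(X,\ldots,X)$-tree of $H$. Conversely, every such tree is the overlay of its $j$ components. Its Parikh vector $z\in\N^R$ counts the nodes with each label $\rho$. By (F1) and (F2), we can construct a Presburger formula $\varphi(z)$ that defines the set of these vectors.

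Let $\pi(\sigma)\in\N^A$ count the letters in the rule $\sigma$, with $\pi(\bot)=0$. Then $t_i$ has the Parikh vector $\sum_\rho z_\rho\,\pi(\rho_i)$. Moreover, $t_i\ne t_{i'}$ if and only if some label $\rho$ with $\rho_i\neq\rho_{i'}$ occurs. So $\vv\in S_j$ if and only if
\[
\exists z\colon\quad \varphi(z)\ \wedge\ \bigwedge_{i=1}^{j}\Bigl(\sum_{\rho\in R}z_\rho\,\pi(\rho_i)=\vv\Bigr)\ \wedge\ \bigwedge_{i<i'}\Bigl(\sum_{\rho\colon\rho_i\ne\rho_{i'}}z_\rho>0\Bigr).
\]

Finally, there are only finitely many trees of each size. Hence $\vv\in S_\infty$ if and only if there are arbitrarily large $X$-trees with Parikh vector $\vv$. With the formula $\varphi$ for $j=1$, this reads
\[
\forall N\ \exists z\colon\quad\varphi(z)\ \wedge\ \sum_{\sigma\in P}z_\sigma\,\pi(\sigma)=\vv\ \wedge\ \sum_{\sigma\in P}z_\sigma>N .
\]
\qed

\end{document}
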